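\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}

\title[Steady states of the Keller--Segel model]{Exact multiplicity and stability of steady states for the one-dimensional Keller--Segel model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the steady states of the minimal Keller--Segel system on an interval, for every length $L$ and every mass. The nonconstant decreasing steady states form one analytic curve. We prove that the mass increases along this curve if $L\le\sqrt2\pi$, and that it has exactly one turning point if $L>\sqrt2\pi$. We deduce the number, the Morse index and the stability of all steady states, and the sharp mass threshold for global convergence to the constant state. This threshold grows like $\log L$, whereas the threshold of linear instability grows like $L$. As a by-product, we prove that the subcritical branch of the mechanochemical model studied in \cite{CMMO} has a single fold, as suggested there by numerical simulations.
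\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}
This paper is about the minimal Keller--Segel system \cite{KS} on a bounded interval,
\begin{equation}\label{ks}
\begin{cases}
u_t=(u_x-uv_x)_x, & x\in(0,L),\ t>0,\\
\tau v_t=v_{xx}-v+u, & x\in(0,L),\ t>0,\\
u_x=v_x=0, & x\in\{0,L\}.
\end{cases}
\end{equation}
Here $u\ge0$ is a density of cells, $v$ is the concentration of the chemical that attracts them, and $\tau\ge0$. The mass $M=\int_0^Lu\,dx>0$ is conserved. The system with general positive coefficients reduces to \eqref{ks} by scaling, and $M$ is then proportional to the chemotactic coefficient. For $\tau=0$, system \eqref{ks} also describes Brownian particles under screened gravitational attraction \cite{CD}.

\medskip

The system dissipates the free energy
\[
\cF(u,v):=\int_0^L\Big(u\log u-uv+\tfrac12v_x^2+\tfrac12v^2\Big)dx,
\]
since
\begin{equation}\label{diss}
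\frac{d}{dt}\cF(u,v)=-\int_0^L\Big(u\,|(\log u-v)_x|^2+\tau v_t^2\Big)dx .
\end{equation}
Its steady states are the pairs with $u=e^{v-\sigma}$ for some $\sigma\in\R$, where
\begin{equation}\label{stat}
v''=v-e^{v-\sigma},\qquad v'(0)=v'(L)=0,\qquad \int_0^Le^{v-\sigma}dx=M .
\end{equation}
One of them is the constant state $u=v=M/L$. It loses linear stability at
\[
M_c(L):=L+\frac{\pi^2}{L}.
\]
In one dimension there is no blow-up. Osaki and Yagi \cite{OY} constructed a finite-dimensional attractor (see also \cite{HP}), and every solution converges to a steady state \cite{IOY}. The basic remaining question is how many solutions \eqref{stat} has, and which of them are stable.

\medskip

The study of this question goes back to Childress and Percus \cite{CP} and to Schaaf \cite{Sch}, who analyzed the branches that bifurcate from the constant state. Wang and Xu \cite{WX} used global bifurcation theory to obtain monotone steady states for all $M>M_c(L)$, and showed that they become spikes as $M\to\infty$. Spike dynamics in this limit was studied by matched asymptotics in \cite{KKW}. Chen, Hao, Wang, Wu and Zhang \cite{CHWWZ} proved that the monotone spike is unique up to reflection, and exponentially stable, when the chemotactic coefficient is sufficiently large. For quadratic cell diffusion the stationary equation is piecewise linear and can be solved explicitly \cite{CCWWZ}. This is not the case for \eqref{stat}.

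\medskip

At intermediate masses the picture depends on $L$. Chavanis and Delfini \cite{CD} identified a tricritical length $L=\sqrt2\pi$, beyond which the phase transition is of first order. For $L\le\sqrt2\pi$, a theorem of Mun and Rosenzweig \cite{MR} shows that the constant is the only minimizer of $\cF$ when $M\le M_c$, and the only steady state when $M\le M_c/2$. The periodic version of \eqref{stat} is also the stationary equation of a model of tissue regeneration studied by Cygan, Marciniak-Czochra, M\"unnich and Oelz \cite{CMMO}. They proved that the subcritical branch has at least one turning point, and their simulations suggest that there is exactly one. To our knowledge, the number of turning points has not been determined before.

\medskip

The period function of the differential equation in \eqref{stat} is monotone, and this allows one to parametrize the decreasing solutions by $\sigma$. However, $\sigma$ is an unknown, and the difficulty is to follow the \emph{mass} along the resulting curve. Our main observation is that the period and the mass, viewed as functions of the energy and of $\sigma$, solve a linear hyperbolic system. Turning points are exactly the points where a level curve of the period is tangent to a characteristic. By integrating along the other family of characteristics, we reduce the sign of the second derivative of the mass at a turning point to an inequality on one special curve. On that curve the Laplace transform of the period is explicit in terms of the Gamma function.

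\subsection{Main results}
Let $H^2_N:=\{v\in H^2(0,L):v'(0)=v'(L)=0\}$, and let $G:=(1-\partial_x^2)^{-1}$ with Neumann conditions. We work in the phase space
\[
\cX:=\Big\{(u,v)\in H^1(0,L)\times H^2_N:\ u\ge0,\ \int_0^Lu\,dx=M\Big\},
\]
with the additional constraint $v=Gu$ if $\tau=0$. A steady state is \emph{stable} if it is Lyapunov stable in $\cX$, and \emph{unstable} otherwise. Its \emph{index} and \emph{nullity} are those of the second variation of $\cF$ at fixed mass. It is \emph{nondegenerate} if its nullity is zero.

\begin{thm}[Exact multiplicity of monotone steady states]\label{MT1}
For every $L>0$ there is a number $M_*(L)>0$ such that the nonconstant decreasing steady states of mass $M$ are exactly the following:
\begin{itemize}
\item one state, called \emph{upper}, if $M>M_*(L)$;
\item one further state, called \emph{lower}, if $M_*(L)<M<M_c(L)$;
\item one state, called the \emph{fold}, if $M=M_*(L)<M_c(L)$.
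\end{itemize}
We have $M_*(L)=M_c(L)$ for $L\le\sqrt2\pi$, and $M_*(L)<M_c(L)$ for $L>\sqrt2\pi$. The function $M_*(L)/L$ is strictly decreasing, and
\[
M_*(L)=\log L+O(\log\log L)\qquad\text{as }L\to\infty .
\]
\end{thm}

A \emph{$k$-mode state} is a steady state with exactly $k$ intervals of strict monotonicity. It is obtained by repeated reflection of a decreasing state of mass $M/k$ on $(0,L/k)$, starting from either the maximum or the minimum. We call it upper, lower or fold accordingly. Set
\[
M_k^*:=kM_*(L/k),\qquad M_k^c:=kM_c(L/k)=L+\frac{k^2\pi^2}{L}.
\]
By Theorem \ref{MT1}, both sequences increase strictly to infinity, and $M_k^*\le M_k^c$.

\begin{thm}[Number and index of all steady states]\label{MT2}
For all $L,M>0$, system \eqref{ks} has exactly
\[
1+2\,\#\{k\ge1: M>M_k^*\}+2\,\#\{k\ge1: M_k^*\le M<M_k^c\}
\]
steady states of mass $M$. Upper $k$-mode states have index $k-1$, lower ones have index $k$, and both kinds are nondegenerate. Fold $k$-mode states have index $k-1$ and nullity one. The constant state has index $\#\{k\ge1:M>M_k^c\}$, and it is degenerate exactly when $M=M_k^c$ for some $k$.
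\end{thm}

\begin{thm}[Stability and sharp threshold]\label{MT3}
Let $L,M>0$ and $\tau\ge0$.
\begin{enumerate}
\item The two upper $1$-mode states are exponentially stable for all $M>M_*(L)$. The constant state is exponentially stable if $M<M_c(L)$, and asymptotically stable if $M=M_c(L)$ and $L\le\sqrt2\pi$.
\item Every other steady state is unstable.
\item All solutions of mass $M$ converge to the constant state if and only if $M<M_*(L)$, or $M=M_*(L)$ and $L\le\sqrt2\pi$.
\end{enumerate}
\end{thm}

\begin{rem}
In particular, for every $M\ge M_c(L)$ there is at most one nonconstant decreasing steady state, and it is exponentially stable. This removes the largeness assumption in \cite{CHWWZ}. The constant state and the spikes are stable simultaneously exactly when $M_*(L)<M<M_c(L)$. The instability of non-monotone states is known in various forms \cite{Sch,CMMO}; Theorem \ref{MT2} gives the exact number of unstable directions.
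\end{rem}

\begin{thm}[Attractor and minimizers]\label{MT4}
Let $L,M>0$ and $\tau\ge0$.
\begin{enumerate}
\item If $M\notin\{M_k^*,M_k^c:k\ge1\}$, the global attractor of \eqref{ks} in $\cX$ has Hausdorff dimension $\#\{k\ge1:M>M_k^*\}$.
\item There is a number $M_\sharp(L)$ such that the minimizers of $\cF$ in $\cX$ are the constant state if $M<M_\sharp$, and the two upper $1$-mode states if $M>M_\sharp$. If $L\le\sqrt2\pi$, then $M_\sharp=M_c$. If $L>\sqrt2\pi$, then $M_*<M_\sharp<M_c$, and these three states are the minimizers at $M=M_\sharp$.
\end{enumerate}
\end{thm}

Our last result concerns the mechanochemical model
\begin{equation}\label{mech}
w_t=Dw_{xx}-w+\kappa\,\frac{e^{w}}{\int_0^1e^{w}dx},\qquad x\in\R/\Z,\quad D,\kappa>0 .
\end{equation}

\begin{thm}[Uniqueness of the fold in \cite{CMMO}]\label{MT5}
Let $L=1/(2\sqrt D)$, $\kappa_1=1+4\pi^2D$ and $\kappa_*=M_*(L)/L$. Up to translations, the one-peak steady states of \eqref{mech} form a single curve, which bifurcates from the constant state at $\kappa_1$. If $D\ge1/(8\pi^2)$, it has no fold and $\kappa_*=\kappa_1$. If $D<1/(8\pi^2)$, it has exactly one fold, at $\kappa_*<\kappa_1$. The upper part of the curve exists for all $\kappa>\kappa_*$ and is orbitally asymptotically stable in $H^1$. The lower part exists for $\kappa_*<\kappa<\kappa_1$ and is unstable.
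\end{thm}

\subsection{Organization of this paper}
Section \ref{s2} describes the curve of decreasing steady states and proves Theorem \ref{MT1}. Section \ref{s3} computes the indices and proves Theorem \ref{MT2}. The stable states are treated in Section \ref{s4} and the unstable ones in Section \ref{s5}, which completes the proofs of Theorems \ref{MT3} and \ref{MT4}. Section \ref{s6} deals with equation \eqref{mech}.

\section{The smooth curve of monotone steady states}\label{s2}

The differential equation in \eqref{stat} has the first integral
\begin{equation}\label{energy}
\tfrac12(v')^2+W(v)=h,\qquad W(v):=e^{v-\sigma}-\tfrac12v^2 .
\end{equation}
Its equilibria solve $v-\log v=\sigma$. If $\sigma\le1$, then $W'\ge0$ and there are no nonconstant periodic orbits. If $\sigma>1$, there is a saddle $v_-\in(0,1)$ and a center $v_+>1$, and
\begin{equation}\label{Wpm}
2W(v_\pm)=1-(v_\pm-1)^2 .
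\end{equation}
The periodic orbits are therefore indexed by
\[
\Omega:=\{(h,\sigma):\ \sigma>1,\ W(v_+)<h<W(v_-)\}.
\]
We write $\Gamma:=\{\sigma>1,\ h=W(v_+)\}$ for the part of the boundary that corresponds to the centers.

For $(h,\sigma)\in\Omega$, let $v_1<v_2$ be the extreme values of $v$ on the orbit, so that $v_1>v_-$. Define the half-period and the corresponding mass by
\[
T(h,\sigma):=\int_{v_1}^{v_2}\frac{dv}{\sqrt{2(h-W)}},\qquad
m(h,\sigma):=\int_{v_1}^{v_2}\frac{e^{v-\sigma}\,dv}{\sqrt{2(h-W)}}=\int_{v_1}^{v_2}\frac{v\,dv}{\sqrt{2(h-W)}} .
\]
The last equality follows by integrating the equation over a half-period. A nonconstant solution of \eqref{stat} extends by reflection to a periodic solution. Hence it is a $k$-mode state for some $k\ge1$, with $L=kT$ and $M=km$.

\begin{thm}[Smooth curve of steady states]\label{curve}
Let $L>0$, and put $\sigma_L:=\rho-\log\rho$ with $\rho=1+\pi^2/L^2$. The equation in \eqref{stat} has a nonconstant decreasing Neumann solution if and only if $\sigma>\sigma_L$, and this solution is unique. Its mass $\mu_L(\sigma)$ is analytic on $[\sigma_L,\infty)$, with $\mu_L(\sigma_L)=M_c(L)$ and $\mu_L(\sigma)\to\infty$ as $\sigma\to\infty$. Moreover:
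\begin{enumerate}
\item If $L\le\sqrt2\pi$, then $\mu_L'>0$ on $(\sigma_L,\infty)$.
\item If $L>\sqrt2\pi$, there is $\sigma_*>\sigma_L$ such that $\mu_L'<0$ on $[\sigma_L,\sigma_*)$, $\mu_L'>0$ on $(\sigma_*,\infty)$, and $\mu_L''(\sigma_*)>0$.
\end{enumerate}
\end{thm}

The proof takes five lemmas. The first is an instance of the monotonicity criteria of Schaaf \cite{Sch2} and Chicone \cite{Chi}. We include the argument because we also need the values on $\Gamma$.

\begin{lem}\label{l1}
The functions $T$ and $m$ are analytic on $\Omega\cup\Gamma$. On this set $T_h>0$, and $T\to\infty$ as $h\uparrow W(v_-)$. On $\Gamma$,
\begin{equation}\label{onGamma}
T=\frac{\pi}{\sqrt{v_+-1}},\qquad m=v_+T,\qquad T_h=\frac{\pi v_+(2v_++3)}{24\,(v_+-1)^{7/2}} .
\end{equation}
\end{lem}

\begin{proof}
For $y>v_--v_+$ set
\[
U(y):=W(v_++y)-W(v_+)=v_+(e^y-1-y)-\tfrac12y^2,\qquad g:=U' .
\]
Then $g$ has the sign of $y$, and $g''=g'''=g'+1=v_+e^y$. The map $\xi=\operatorname{sgn}(y)\sqrt{2U(y)}$ has an analytic inverse $y=\eta(\xi)$. With $E=h-W(v_+)$,
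\[
T=\int_{-\pi/2}^{\pi/2}\eta'(\sqrt{2E}\sin\theta)\,d\theta .
\]
This is an even analytic function of $\sqrt{2E}$, so $T$ is analytic in $(E,\sigma)$ up to $E=0$. The same holds for $m$, whose integrand has the extra factor $v_++\eta$. The first two formulas in \eqref{onGamma} follow. As $h\uparrow W(v_-)$ the orbit approaches the saddle, so $T\to\infty$.

Differentiating and integrating by parts gives
\[
T_h=\int_{-\pi/2}^{\pi/2}\eta'''(\sqrt{2E}\sin\theta)\cos^2\theta\,d\theta .
\]
From $\eta'=\xi/g$ we obtain
\[
\eta'''=\frac{\xi}{g^5}\big(SU-3g^2g'\big),\qquad S:=6(g')^2-2gg'' .
\]
We have $S>0$. For $y<0$ this is because $g<0$. For $y\ge0$ it is because $(g')^2-gg''$ is positive at $0$ and has derivative $g''\,(v_+-1+y)>0$. The function $\Phi:=U-3g^2g'/S$ vanishes at $0$, and
\[
S^2\Phi'=2g^3\big(5(g'')^2-3g'g'''\big)=2g^3g''(2g''+3).
\]
Hence $\Phi>0$ for $y\neq0$, and $\eta'''=\xi S\Phi/g^5>0$ for $\xi\ne0$. Letting $y\to0$ in these formulas gives $\eta'''(0)=v_+(2v_++3)/(12(v_+-1)^{7/2})$, which completes the proof.
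\end{proof}

The next lemma is the source of the hyperbolic structure. The use of the action integral as a generating function is classical; see for instance \cite{BMR}.

\begin{lem}\label{l2}
On $\Omega\cup\Gamma$ we have
\begin{equation}\label{system}
m_h=T_\sigma,\qquad m_\sigma=2T_\sigma-2hT_h .
\end{equation}
Consequently,
\begin{equation}\label{wave}
T_{\sigma\sigma}-2T_{h\sigma}+2hT_{hh}=-2T_h .
\end{equation}
\end{lem}

\begin{proof}
By continuity it suffices to work in $\Omega$. Let
\[
A:=\int_{v_1}^{v_2}\sqrt{2(h-W)}\,dv,\qquad \widetilde A:=\int_{v_1}^{v_2}v\sqrt{2(h-W)}\,dv,\qquad I:=\int_0^Tv^2dx .
\]
Then $A_h=T$ and $A_\sigma=m$, which gives the first identity. Since $A=\int_0^T(v')^2dx$, we also have
\[
\widetilde A_h=m,\qquad \widetilde A_\sigma=\int_0^Tv\,e^{v-\sigma}dx=\int_0^Tv(v-v'')\,dx=I+A .
\]
Therefore $m_\sigma=I_h+T$. Integrating \eqref{energy} over a half-period gives $A=I+2hT-2m$. We differentiate this in $h$ and obtain
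\[
T=(m_\sigma-T)+2T+2hT_h-2m_h ,
\]
which is the second identity. Equation \eqref{wave} expresses $m_{h\sigma}=m_{\sigma h}$.
\end{proof}

By \eqref{Wpm}, $2h<1$ on $\Omega\cup\Gamma$, so equation \eqref{wave} is hyperbolic. Put
\[
r:=\sqrt{1-2h},\qquad a:=1+r,\qquad b:=1-r,
\]
so that $a+b=2$ and $ab=2h$. The characteristic vector fields are
\[
X:=\partial_\sigma-a\,\partial_h,\qquad Y:=\partial_\sigma-b\,\partial_h ,
\]
and they satisfy $Xr=a/r$ and $Yr=b/r$. Define
\[
P:=YT,\qquad Q:=-XT,\qquad\text{so that}\qquad P+Q=2rT_h>0 .
\]
In this notation \eqref{system} reads
\begin{equation}\label{Ym}
Ym=aP,\qquad Xm=-bQ .
\end{equation}
From \eqref{wave} we get $XP=-2T_h-(Xb)T_h$ and $YQ=2T_h+(Ya)T_h$, that is,
\begin{equation}\label{PQ}
XP=\frac br\,T_h=\frac{b}{2r^2}(P+Q),\qquad YQ=\frac ar\,T_h=\frac{a}{2r^2}(P+Q).
\end{equation}

We shall use the coordinates $(r,s)$, where $s:=\sigma-a+\log a$. From now on $\partial_r$ denotes the derivative at fixed $s$. In these coordinates,
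\begin{equation}\label{XY}
X=\frac ar\,\partial_r,\qquad Y=\frac br\,\partial_r+\frac{2r}{a}\,\partial_s .
\end{equation}
By \eqref{Wpm}, the set $\Omega\cup\Gamma$ is described by $a\le v_+$ and $b<v_-$. The first condition means $s\ge0$. The second means $be^{\sigma-b}<1$. Now
\[
be^{\sigma-b}=e^s\chi(r),\qquad \chi(r):=\frac{1-r}{1+r}\,e^{2r},
\]
and $\chi$ decreases strictly from $1$ to $-\infty$ on $(0,\infty)$. Thus
\[
\Omega\cup\Gamma=\{s\ge0,\ r>r_0(s)\},\qquad \Gamma=\{s=0,\ r>0\},
\]
where $r_0(s):=\chi^{-1}(e^{-s})\in[0,1)$. The function $e^s\chi(r)$ is annihilated by $Y$. So each integral curve of $Y$ is a graph over $s\in[0,\infty)$ that starts on $\Gamma$ and stays in $\Omega\cup\Gamma$.

\begin{lem}\label{l3}
We have $Q>0$ on $\Omega\cup\Gamma$. For each $s\ge0$, the function $P$ is strictly increasing in $r$ on $(r_0(s),1]$ and positive for $r\ge1$. On $\Gamma$,
\begin{equation}\label{PGamma}
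P=\frac{\pi(1+r)(2r-1)}{12\,r^{5/2}} .
\end{equation}
\end{lem}

\begin{proof}
On $\Gamma$ we have $r=v_+-1$ and $T=\pi r^{-1/2}$. Hence $Q=\pi a/(2r^{5/2})>0$ there, and \eqref{PGamma} follows from $P=2rT_h-Q$ and \eqref{onGamma}. Since $YQ>0$ and $Ys>0$, the function $Q$ is positive everywhere.

By \eqref{PQ} and \eqref{XY}, $\partial_rP=(b/a)T_h$. So $P$ increases in $r$ for $r<1$ and decreases for $r>1$. It remains to show that $P\to0$ as $r\to\infty$ for fixed $s>0$. The substitution $v=a+z$ gives
\[
T=\frac{\Theta(1/a,s)}{\sqrt{2a}},\qquad \Theta(\varepsilon,s):=\int\frac{dz}{\sqrt{1+z+\frac\varepsilon2z^2-e^{z-s}}},
\]
where the integral is over the interval containing $z=0$ on which the radicand is positive. For $\varepsilon=0$ the radicand is strictly concave and has two simple zeros. Hence $\Theta$ is smooth near $(0,s)$, and $\partial_rT$ and $\partial_sT$ tend to zero as $r\to\infty$. The coefficients of $Y$ in \eqref{XY} are bounded for $r\ge1$, so $P\to0$.
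\end{proof}

The line $r=1$, where $h=0$, is an integral curve of $Y$. On it the period can be computed.

\begin{lem}\label{l4}
Let $T_0(s)$ be the value of $T$ at $(r,s)=(1,s)$. For $\lambda>0$,
\begin{equation}\label{laplace}
\int_0^\infty e^{-\lambda s}T_0(s)\,ds=\frac12\big(e^\lambda\lambda^{-\lambda}\Gamma(\lambda)\big)^2 .
\end{equation}
Moreover, $T_0''+T_0'>0$ on $[0,\infty)$.
\end{lem}

\begin{proof}
Here $h=0$ and $\sigma=s+2-\log2$. With $v=2e^z$ and $\varphi(z):=e^z-1-z$,
\[
T_0(s)=\int_{\{2\varphi<s\}}\frac{dz}{\sqrt{1-e^{2\varphi(z)-s}}} .
\]
By Tonelli's theorem, the Laplace transform of $T_0$ equals
\[
\int_\R e^{-2\lambda\varphi(z)}dz\int_0^\infty\frac{e^{-\lambda t}\,dt}{\sqrt{1-e^{-t}}}
=\frac{e^{2\lambda}\Gamma(2\lambda)}{(2\lambda)^{2\lambda}}\cdot\frac{\sqrt\pi\,\Gamma(\lambda)}{\Gamma(\lambda+\frac12)} .
\]
The duplication formula turns this into \eqref{laplace}.

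Binet's first formula \cite[\S12.31]{WW} states that
\[
\log\frac{e^\lambda\lambda^{\frac12-\lambda}\Gamma(\lambda)}{\sqrt{2\pi}}=\int_0^\infty\Big(\frac12-\frac1t+\frac1{e^t-1}\Big)\frac{e^{-\lambda t}}{t}\,dt .
\]
Using the partial fraction expansion of $1/(e^t-1)$, we can write the right-hand side of \eqref{laplace} as
\[
\frac\pi\lambda\exp\Big(\int_0^\infty e^{-\lambda t}j(t)\,dt\Big),\qquad j(t):=\sum_{n\ge1}\frac{4}{t^2+4\pi^2n^2}.
\]
Note that $0<j\le\frac16$ and $|j'|\le j/(2\pi)$, so $j'+j>0$. Let $j^{*n}$ be the $n$-fold convolution of $j$ on $[0,\infty)$. Expanding the exponential, the uniqueness of Laplace transforms gives
\[
T_0(s)=\pi+\pi\sum_{n\ge1}\frac1{n!}\int_0^sj^{*n}(t)\,dt .
\]
For $n\ge2$,
\[
(j^{*n})'+j^{*n}=j(0)\,j^{*(n-1)}+(j'+j)*j^{*(n-1)}\ge0 .
\]
Since $j^{*n}(t)\le t^{n-1}/(n-1)!$, the series can be differentiated twice term by term. We conclude that $T_0''+T_0'\ge\pi(j'+j)>0$.
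\end{proof}

We now carry this inequality from $r=1$ to the zeros of $P$. The auxiliary function $Z$ below comes from one step of Laplace's classical cascade method for hyperbolic equations.

\begin{lem}\label{l5}
At every point of $\Omega\cup\Gamma$ where $P=0$, we have $YP>0$.
\end{lem}

\begin{proof}
Let $R:=YP$. Direct computation gives
\[
XY-YX=\frac2r\,\partial_h=\frac{Y-X}{r^2},\qquad Y\Big(\frac{b}{2r^2}\Big)=\frac{r-2}{r^2}\cdot\frac{b}{2r^2}.
\]
Applying $Y$ to the first equation in \eqref{PQ} and using the second, we find
\[
YXP=\frac{b}{2r^2}\,R+\Big(\frac{r-2}{r^2}+\frac{a}{2r^2}\Big)XP .
\]
Adding the commutator term $(R-XP)/r^2$ yields
\[
XR=\frac{3-r}{2r^2}\,R-\frac{5-3r}{2r^2}\,XP .
\]
The function $Q$ does not appear in this equation. Define
\[
Z:=\frac{(1+r)^2}{r^{3/2}}\Big(R+\frac{5-3r}{2r^2}\,P\Big).
\]
By \eqref{XY}, the equation for $R$ is equivalent to
\begin{equation}\label{Z}
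\partial_rZ=P\,\frac{d}{dr}\frac{(1+r)^2(5-3r)}{2r^{7/2}}=-\frac{(1+r)(35-3r^2)}{4r^{9/2}}\,P .
\end{equation}

Suppose that $P(r_1,s)=0$. By Lemma \ref{l3}, $r_1<1$ and $P(r,s)>0$ for $r_1<r\le1$. Hence \eqref{Z} gives $Z(r_1,s)>Z(1,s)$. On $r=1$ we have $Y=\partial_s$, so
\[
Z(1,s)=4\big(T_0''(s)+T_0'(s)\big)>0
\]
by Lemma \ref{l4}. Finally, $Z(r_1,s)$ is a positive multiple of $R(r_1,s)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{curve}]
By Lemma \ref{l1}, the equation $T(h,\sigma)=L$ has a solution in $\Omega$ exactly when $\pi/\sqrt{v_+-1}<L$, that is, when $\sigma>\sigma_L$. The solution $h_L(\sigma)$ is unique, and it is analytic on $[\sigma_L,\infty)$. So is $\mu_L(\sigma)=m(h_L(\sigma),\sigma)$, and \eqref{onGamma} gives $\mu_L(\sigma_L)=M_c(L)$. The Green function of $1-\partial_x^2$ gives
\begin{equation}\label{green}
v_+<v(0)=\int_0^L\frac{\cosh(L-x)}{\sinh L}\,u(x)\,dx\le\mu_L(\sigma)\coth L .
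\end{equation}
As $v_+>\sigma$, it follows that $\mu_L\to\infty$.

The vector field $(QY+PX)/(P+Q)$ annihilates $T$ and has $\partial_\sigma$-component one. It is therefore the derivative $d/d\sigma$ along the curve $T=L$. By \eqref{Ym},
\begin{equation}\label{slope}
\mu_L'=\frac{(a-b)PQ}{P+Q}=\frac{PQ}{T_h}.
\end{equation}
Thus $\mu_L'$ has the sign of $p(\sigma):=P(h_L(\sigma),\sigma)$. At a zero of $p$ the vector field equals $Y$, so $p'>0$ there by Lemma \ref{l5}. Hence $p$ has at most one zero in $[\sigma_L,\infty)$, and $p$ is negative before it and positive after it.

At $\sigma=\sigma_L$ we have $r=\pi^2/L^2$. By \eqref{PGamma}, $p(\sigma_L)$ has the sign of $2\pi^2-L^2$. This proves (1). If $L>\sqrt2\pi$, then $p(\sigma_L)<0$, and $p$ must vanish at some $\sigma_*$ because $\mu_L\to\infty$. There $\mu_L''=p'Q/T_h>0$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT1}]
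Set $M_*(L):=\min_{\sigma\ge\sigma_L}\mu_L(\sigma)$. We call a decreasing state upper, lower or fold according as $\mu_L'$ is positive, negative or zero at it. The list of states and the comparison with $M_c$ then follow from Theorem \ref{curve}.

\medskip

\textbf{Monotonicity of $M_*(L)/L$.} For $L>\sqrt2\pi$ the fold is a nondegenerate solution of the system $T=L$, $P=0$, so it depends smoothly on $L$. At the fold, \eqref{Ym} gives $\nabla m=b\nabla T$. Therefore
\[
M_*'(L)=b<v_-<\frac1L\int_0^Lv\,dx=\frac{M_*(L)}{L},
\]
and $M_*(L)/L$ is strictly decreasing on $(\sqrt2\pi,\infty)$. On that interval it is less than $M_c(L)/L<\frac32$. On $(0,\sqrt2\pi]$ it equals $1+\pi^2/L^2\ge\frac32$. Hence it is strictly decreasing on $(0,\infty)$.

\medskip

\textbf{Lower bound.} A nonconstant decreasing state has $v>0$ and $u(0)>v_+>1$. By \eqref{green}, $u=u(0)e^{v-v(0)}>e^{-M\coth L}$, and so $M>Le^{-M\coth L}$. For large $L$ this implies $M_*(L)\ge\log L-\log\log L-1$.

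\medskip

\textbf{Upper bound.} Take $\sigma=\log L$ with $L$ large. The function $T_0$ is increasing, so \eqref{laplace} with $\lambda=\frac12$ gives $T_0(s)\le Ce^{s/2}$. Thus $T(0,\sigma)\le C\sqrt L<L$, and $h:=h_L(\sigma)$ lies in $(0,\frac12)$. The set where $v\le1$ carries mass at most $Le^{1-\sigma}=e$.

On the set where $v\ge1$ we use the variable $\zeta=2e^{v-\sigma}$. This set carries mass $\frac12\int_J\psi^{-1/2}d\zeta$, where $\psi:=v^2+2h-\zeta$ and $J\subset(0,v_2^2+2h]$ is an interval. On $J$ the function $\psi$ is nonnegative and concave, since $\psi_{\zeta\zeta}=2(1-v)/\zeta^2$. Its maximum is at least $v_+^2-2v_+$, by \eqref{Wpm}. Comparing $\psi$ with the piecewise linear function that has the same maximum point and value and vanishes at the ends of $J$, we get
\[
\frac12\int_J\frac{d\zeta}{\sqrt\psi}\le\frac{|J|}{\sqrt{\max\psi}}\le\frac{v_2^2+1}{\sqrt{v_+^2-2v_+}} .
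\]
Now $v_+>\sigma$, and $2e^{v_2-\sigma}\le v_2^2+1$ gives $v_2\le\sigma+O(\log\sigma)$. Hence $M_*(L)\le\mu_L(\sigma)\le\sigma+O(\log\sigma)$, as required.
\end{proof}

\section{Spectral analysis}\label{s3}

In this section $(u,v)$ is a steady state of mass $M$, and $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(0,L)$.

\subsection{Spectrum of the scalar linearized operator}
Let $\cL:=-\partial_x^2+1-u$, with domain $H^2_N$. The position of zero in the spectrum of such an operator is determined by the derivative of the period. We use the Neumann version of this known argument; see \cite{Ne} and \cite[Section 3.1]{ChP} for the periodic version.

\begin{lem}\label{scalar}
At a $k$-mode state, $\cL$ is invertible and has exactly $k$ negative eigenvalues.
\end{lem}

\begin{proof}
Fix $\sigma$, and let $v(x;h)$ be the solution of energy $h$ that starts at the same kind of extremum as $v$. Then $y:=\partial_hv$ satisfies $-y''+(1-u)y=0$ and $y'(0)=0$. Differentiating \eqref{energy} gives $v'y'-v''y=1$. So $y=-1/v''$ at the points $0,T,\dots,kT=L$, and these values alternate in sign. Since $v'$ solves the same linear equation, Sturm's separation theorem shows that $y$ has exactly $k$ zeros in $(0,L)$. Differentiating the identity $v'(kT(h,\sigma);h)=0$ in $h$, we find
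\[
y(L)\,y'(L)=kT_h>0 .
\]
The Pr\"ufer angle $\theta$, defined by $\tan\theta=y/y'$ and $\theta(0)=\pi/2$, therefore satisfies $k\pi<\theta(L)<k\pi+\pi/2$. The terminal angle increases with the spectral parameter, and the Neumann eigenvalues $\nu_0<\nu_1<\cdots$ correspond to the terminal angles $\pi/2+i\pi$, $i\ge0$. Hence $\nu_{k-1}<0<\nu_k$.
\end{proof}

\subsection{Spectrum of the matrix operator}
The second variation of $\cF$ at fixed mass is
\[
\cB(p,q):=\int_0^L\Big(\frac{p^2}{u}-2pq+q_x^2+q^2\Big)dx,\qquad p\in L^2,\quad\int_0^Lp\,dx=0,\quad q\in H^1 .
\]
Let $\bar q:=\langle u,q\rangle/M$ and
\[
\cB_0(q):=\int_0^L\big(q_x^2+(1-u)q^2\big)dx+\frac{\langle u,q\rangle^2}{M}.
\]
Completing the square in $p$ or in $q$ gives
\begin{equation}\label{squares}
\cB(p,q)=\int_0^L\frac{(p-u(q-\bar q))^2}{u}\,dx+\cB_0(q)=\cB(p,Gp)+\|q-Gp\|_{H^1}^2 .
\end{equation}
Thus $\cB$, $\cB_0$ and the form $p\mapsto\cB(p,Gp)$ have the same index and the same nullity.

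\begin{proof}[Proof of Theorem \ref{MT2}]
The number of steady states follows from Theorem \ref{MT1} on the intervals $(0,L/k)$, since each decreasing state there produces two $k$-mode states. At the constant state, $\cB_0$ is diagonal in the basis $\cos(k\pi x/L)$. Its eigenvalues are $1$ for $k=0$ and $(M_k^c-M)/L$ for $k\ge1$. This gives its index and nullity.

Now consider a $k$-mode state. We use a slope condition of the type found in \cite{GSS}. By Theorem \ref{curve}, the state lies on a smooth curve of $k$-mode states parametrized by $\sigma$, along which the mass has derivative $\dot M:=k\mu_{L/k}'(\sigma)$. Differentiating \eqref{stat} shows that $z:=-\partial_\sigma v\in H^2_N$ satisfies
\[
\cL z=u,\qquad \dot M=-\langle u,z\rangle-M .
\]
Consider the quadratic form $\langle\cL q,q\rangle+2t\langle u,q\rangle-Mt^2$ on $H^1\times\R$. It can be written in two ways:
\[
\cB_0(q)-M(t-\bar q)^2=\langle\cL(q+tz),q+tz\rangle+\dot M\,t^2 .
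\]
By Lemma \ref{scalar}, the index of $\cB_0$ is $k$ if $\dot M<0$ and $k-1$ if $\dot M\ge0$. Its nullity is one if $\dot M=0$ and zero otherwise.
\end{proof}

\begin{lem}\label{matrix}
The linearization of \eqref{ks} at a steady state, restricted to perturbations of zero mass, has discrete real spectrum. The number of positive eigenvalues, counted with multiplicity, is the index of the state. The multiplicity of zero is its nullity.
\end{lem}

\begin{proof}
The linearized system is
\[
p_t=\big(u\,(p/u-q)_x\big)_x,\qquad \tau q_t=q_{xx}-q+p .
\]
For $p$ of mean zero, let $Kp$ be the mean-zero Neumann solution of $-(uw')'=p$. If $\tau>0$, the generator is minus the self-adjoint operator associated with the form $\cB$ in the Hilbert space with squared norm $\langle Kp,p\rangle+\tau\langle q,q\rangle$. The form domain embeds compactly in this space, so the claim follows from the min-max principle. If $\tau=0$, the same argument applies to $\cB(p,Gp)$ and $\langle Kp,p\rangle$, in view of \eqref{squares}. The eigenfunctions are smooth, so the spectrum in the topology of $\cX$ is the same.
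\end{proof}

\section{Stability of the constant state and of the spikes}\label{s4}

We first record the general properties of the flow. For $\tau>0$ they are essentially contained in \cite{OY,IOY}. We give the short argument in our phase space.

\begin{prop}\label{flow}
System \eqref{ks} defines a global semiflow on $\cX$, locally Lipschitz in the initial data. Every solution converges in $\cX$ to a steady state. There is a compact global attractor, which is the union of the unstable sets of the steady states.
\end{prop}

\begin{proof}
The map $(u,v)\mapsto(-(uv_x)_x,u)$ is polynomial from $H^1\times H^2_N$ to $L^2\times H^1$. Local well-posedness and smooth dependence therefore follow from \cite[Chapter 3]{He}. The mass is conserved, and $u>0$ for $t>0$ by the maximum principle.

Call a quantity \emph{controlled} if it is bounded in time, uniformly for bounded sets of data, and is eventually bounded by a constant depending only on $L$, $M$ and $\tau$. We have $\|u\|_{L^1}=M$, and the Neumann heat semigroup maps $L^1$ to $H^1$ with norm $O(1+t^{-3/4})$. So Duhamel's formula shows that $\|v\|_{H^1}$ is controlled. Next, by the Gagliardo--Nirenberg inequality,
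\[
\frac12\frac d{dt}\|u\|_{L^2}^2+\|u_x\|_{L^2}^2=\int_0^Luu_xv_x\,dx\le CM^{1/3}\|u\|_{H^1}^{5/3}\|v\|_{H^1},
\]
so $\|u\|_{L^2}$ is controlled. Three further applications of Duhamel's formula control, in turn, $\|v_x\|_{L^\infty}$, $\|u\|_{H^{3/4}}$ and $\|v\|_{H^2}$. When $\tau=0$, the bounds on $v$ follow directly from $v=Gu$. We now have $\|(uv_x)_x\|_{L^2}\le C(1+\|u_x\|_{L^2})$ with $C$ controlled. Testing the first equation with $-u_{xx}$ and using $\|u_x\|_{L^2}^2\le\|u\|_{L^2}\|u_{xx}\|_{L^2}$ controls $\|u\|_{H^1}$.

Thus solutions are global and there is a bounded absorbing set. By parabolic smoothing the semiflow is compact for $t>0$, so it has a compact global attractor. By \eqref{diss}, $\cF$ is a strict Lyapunov function, so limit sets are connected sets of steady states \cite[Section 3.8]{Ha}. There are finitely many steady states by Theorem \ref{MT2}. Hence each limit set is a single point.
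\end{proof}

\begin{proof}[Proof of Theorem \ref{MT3}, parts (1) and (3)]
The upper $1$-mode states, and the constant state for $M<M_c$, have index and nullity zero. By Lemma \ref{matrix}, the spectrum of the linearization is negative. Exponential stability follows from the principle of linearized stability \cite[Theorem 5.1.1]{He}.

By Theorem \ref{MT2}, the constant is the only steady state exactly under the conditions in (3). Together with Proposition \ref{flow}, this proves (3). Under these conditions $\cF$ is constant along every complete bounded orbit, so the attractor is a single point, and this point is asymptotically stable. This covers the case $M=M_c$, $L\le\sqrt2\pi$.
\end{proof}

\section{Instability of the remaining steady states}\label{s5}

\begin{proof}[Proof of Theorem \ref{MT3}, part (2)]
A state of positive index has a positive eigenvalue by Lemma \ref{matrix}, and is therefore unstable \cite[Theorem 5.1.3]{He}. By Theorem \ref{MT2}, two cases remain, both with $L>\sqrt2\pi$.

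\medskip

\textbf{The $1$-mode folds.} At $M=M_*(L)$ there are three steady states: the constant, which is stable, and two folds, which are exchanged by $x\mapsto L-x$. Suppose that the folds were stable. Since every solution converges, all three states would be asymptotically stable. Their basins would then split the convex set $\cX$ into three disjoint nonempty open sets, which is impossible.

\medskip

\textbf{The constant state at $M=M_c(L)$.} Let $\omega=\pi/L$ and $\rho=M/L=1+\omega^2$. Set
\[
w=\rho+\varepsilon\cos\omega x+\varepsilon^2\beta\cos2\omega x,\qquad u_\varepsilon=\frac{Me^w}{\int_0^Le^wdx}.
\]
Then $\cF(u_\varepsilon,w)=M\log M-M\log\int_0^Le^wdx+\frac12\|w\|_{H^1}^2$, and a Taylor expansion gives
\[
\cF(u_\varepsilon,w)-\cF(\rho,\rho)=L\varepsilon^4\Big(\frac{3\omega^2}{4}\beta^2-\frac\rho8\beta+\frac\rho{64}\Big)+O(\varepsilon^5).
\]
For $\beta=\rho/(12\omega^2)$, the bracket equals $\rho(2\omega^2-1)/(192\omega^2)$, which is negative. Since $Gu_\varepsilon$ minimizes $\cF(u_\varepsilon,\cdot)$, the points $(u_\varepsilon,Gu_\varepsilon)\in\cX$ have less energy than the constant state for small $\varepsilon\ne0$. They converge to that state as $\varepsilon\to0$. If it were stable, the solutions starting from these points would converge to it, because steady states are isolated. This contradicts \eqref{diss}.
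\end{proof}

\begin{proof}[Proof of Theorem \ref{MT4}]
(1) For these masses all steady states are hyperbolic. The unstable set of each is the union of the images, under the time-$n$ maps, of a local unstable manifold whose dimension is the index \cite[Theorem 5.2.1]{He}. These maps are locally Lipschitz. By Proposition \ref{flow}, the Hausdorff dimension of the attractor is thus the largest index.

Let $N:=\#\{k:M>M_k^*\}$. By Theorem \ref{MT2}, no index exceeds $N$, which settles the case $N=0$. Let $N\ge1$. If $M>M_N^c$, the constant state has index $N$. Otherwise $M_N^*<M<M_N^c$, and the lower $N$-mode states have index $N$.

\medskip

(2) By Proposition \ref{flow}, the infimum of $\cF$ is attained, and every minimizer is a steady state. A minimizer has index zero, so it is constant or a $1$-mode state. Let $\Delta(\sigma)$ be the energy of the decreasing state of Theorem \ref{curve} minus the energy of the constant state of the same mass. Then $\Delta(\sigma_L)=0$.

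Put $\rho=\mu_L(\sigma)/L$. Since $\log u-v=-\sigma$, the first of these energies has derivative $(1-\sigma)\mu_L'$. The second has derivative $(1+\log\rho-\rho)\mu_L'$. Therefore
\[
\Delta'(\sigma)=-\mu_L'(\sigma)\,(\sigma-\rho+\log\rho).
\]
Both $v$ and $e^{v-\sigma}$ have mean $\rho$, so Jensen's inequality gives $\rho>e^{\rho-\sigma}$. Hence $\Delta'$ and $\mu_L'$ have opposite signs for $\sigma>\sigma_L$.

If $L\le\sqrt2\pi$, then $\Delta<0$ on $(\sigma_L,\infty)$, and $M_\sharp=M_c$. If $L>\sqrt2\pi$, then $\Delta>0$ on $(\sigma_L,\sigma_*]$, and $\Delta$ is strictly decreasing afterwards. We saw above that the constant is not a minimizer at $M=M_c$, so $\Delta<0$ at the upper state of that mass. Thus $\Delta$ vanishes at exactly one upper state, and its mass $M_\sharp$ lies in $(M_*,M_c)$.
\end{proof}

\section{Extension to the mechanochemical model of \cite{CMMO}}\label{s6}

\begin{proof}[Proof of Theorem \ref{MT5}]
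Rescale $x$ by $\sqrt D$, so that the circle has length $2L$. A steady state of \eqref{mech} is then a periodic solution of $w''=w-e^{w-\sigma}$ for which $u:=e^{w-\sigma}$ has mean $\kappa$. A one-peak state is even after its maximum is moved to the origin. Its restriction to $(0,L)$ is a decreasing solution of \eqref{stat} with $M=\kappa L$, and every such solution arises in this way. We have $M_c(L)/L=\kappa_1$, and $L>\sqrt2\pi$ is equivalent to $D<1/(8\pi^2)$. The description of the curve now follows from Theorem \ref{curve}.

The linearization of \eqref{mech} at $w$ is minus the self-adjoint operator
\[
q\mapsto-q''+(1-u)q+\frac{u}{2M}\int_{-L}^Luq\,dx ,
\]
which preserves parity. On even functions its quadratic form is $2\cB_0$. By Theorem \ref{MT2}, it is positive definite at an upper state and has one negative direction at a lower state. So lower states are unstable. On odd functions the operator is $-\partial_x^2+1-u$ with Dirichlet conditions on $(0,L)$. The function $w'$ lies in its kernel and does not vanish in $(0,L)$, so zero is its lowest eigenvalue and is simple.

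At an upper state, therefore, the kernel of the linearization is the tangent line to the circle of translates of $w$, and the rest of the spectrum is negative. Under these conditions, the generalized principle of linearized stability \cite[Theorem 2.1]{PSZ} states that $w$ is stable and that nearby solutions converge exponentially to a translate of $w$.
\end{proof}

\begin{rem}
The constant state of \eqref{mech} is stable for $\kappa<\kappa_1$, so bistability holds on the whole interval $(\kappa_*,\kappa_1)$. By Theorem \ref{MT1}, $\kappa_*\sim\sqrt D\,\log(1/D)$ as $D\to0$. The steady states with $k$ peaks are counted by replacing $D$ with $k^2D$.
\end{rem}

\end{document}
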